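\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\dist}{dist}

\def\bC{{\mathbb{C}}}
\def\bD{{\mathbb{D}}}
\def\bP{{\mathbb{P}}}
\def\cO{{\mathcal{O}}}
\def\cE{{\mathcal{E}}}

\title[Tautness of postcritical complements]{Tautness of postcritical complements: rescaling and Borel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

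\begin{abstract}
Sun and Zhao showed that a postcritically finite endomorphism of $\bP^N$ whose postcritical complement is not taut must be monomial or preserve a rational fibration. Their proof rests on Yamanoi's Bloch principle for subvarieties of semi-abelian varieties. We give a short proof that uses instead Borel's theorem of 1897 on zero-free entire functions. The new step is to apply Brody's rescaling to all the lifts of a disc at once. It shows that a postcritical complement is taut as soon as it contains no entire curve. The same argument gives the versions for rationally connected varieties and the refinement in dimension two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An endomorphism $f$ of $\bP^N$ of degree at least two is \emph{postcritically finite} (PCF) when the union $P_f$ of the forward images of its critical set is algebraic. A complex manifold $U$ is \emph{taut} when each sequence of holomorphic maps $\bD\to U$ admits a subsequence that converges locally uniformly in $U$ or diverges compactly. Tautness implies Kobayashi hyperbolicity, which in turn excludes \emph{entire curves}, that is, nonconstant holomorphic maps $\bC\to U$; see \cite{Kobayashi}.

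Hyperbolicity of $\bP^N\setminus P_f$ appears as a hypothesis in the work of Forn\ae ss--Sibony~\cite{FS} and Astorg~\cite{Astorg} on Fatou sets, and it holds for the maps of Koch~\cite{Koch}. It can fail, as the simplest PCF maps show.

\begin{example}\label{ex:monomial}
A \emph{monomial power map} has components $\alpha_ix_{\sigma(i)}^d$, $0\le i\le N$, where $\sigma$ is a permutation and the $\alpha_i$ are nonzero constants. Its postcritical complement is $(\bC^*)^N$.
\end{example}

Sun and Zhao~\cite{SZ} found that every other failure comes with an invariant fibration. The purpose of this paper is to give a simpler proof of their theorem.

We use their terminology. Let $X$ be a normal complex projective variety of dimension $N\ge1$. An endomorphism $f$ of $X$ is \emph{polarized} if it pulls some ample Cartier divisor class back to $q$ times itself, with $q\ge2$; it is then finite and surjective. Write $\Ram(f)$ for the union of the prime divisors along which $f$ ramifies, and $P_f:=\bigcup_{n\ge1}f^n(\Ram(f))$. The map is \emph{divisorially PCF} if only finitely many prime divisors occur in this union. For brevity, we call $f$ \emph{fibered} if $g\circ\pi=\pi\circ f$, where
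\begin{itemize}
\item $\pi:X\dashrightarrow Y$ is a dominant rational map to a normal rationally connected projective variety with $0<\dim Y<N$;
\item $\pi$ has connected fibers, i.e.\ $\bC(Y)$ is algebraically closed in $\bC(X)$;
\item $g$ is a polarized, divisorially PCF endomorphism of $Y$.
\end{itemize}

\begin{mainthm}[Sun--Zhao]\label{main:PN}
A PCF endomorphism $f$ of $\bP^N$ for which $\bP^N\setminus P_f$ is not taut is fibered or linearly conjugate to a monomial power map.
\end{mainthm}

This follows from a statement about rationally connected manifolds.

\begin{mainthm}[Sun--Zhao]\label{main:smooth}
Suppose that $X$ is smooth and rationally connected, that $f$ is polarized and divisorially PCF, and that $X\setminus P_f$ is not taut. If $f$ is not fibered, then $X$ has a structure of toric variety whose boundary $D_\infty$ contains $\Ram(f)$ and satisfies $f^{-1}(D_\infty)=D_\infty$, and $f$ acts on the open torus as an isogeny followed by a translation.
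\end{mainthm}

The other two main theorems of \cite{SZ} need little extra work, so we include them.

\begin{mainthm}[Sun--Zhao]\label{main:P2}
Suppose that $f$ is a PCF endomorphism of $\bP^2$ of degree $d$, not linearly conjugate to a monomial power map, and that $\bP^2\setminus P_f$ is not taut. Then $\tau\circ G=f^2\circ\tau$ for a dominant rational map $\tau:\bP^1\times\bP^1\dashrightarrow\bP^2$ and a skew product
\[
G(t,u)=\bigl(h(t),\,a(t)u^{d^2}\bigr),
\]
where $h$ is a PCF map of $\bP^1$ and $a\in\bC(t)^*$.
\end{mainthm}

\begin{mainthm}[Sun--Zhao]\label{main:normal}
Suppose that $X$ is normal and rationally connected, that $f$ is polarized and divisorially PCF, and that $X\setminus(P_f\cup\Sing X)$ is not Kobayashi hyperbolic. If $f$ is not fibered, then $\Ram(f)$ lies in a reduced divisor $D_\infty$ with $f^{-1}(D_\infty)=D_\infty$.
\end{mainthm}

Along the way we obtain an analogue of Brody's theorem~\cite{Brody} for postcritical complements, which appears to be new.

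\begin{mainthm}\label{main:Brody}
For a polarized, divisorially PCF endomorphism $f$ of any projective manifold $X$, the following are equivalent: $X\setminus P_f$ is taut; it is Kobayashi hyperbolic; it contains no entire curve.
\end{mainthm}

\subsection{Strategy and plan}

Rescaling a non-normal family of discs in an open subset $U\subset X$, in the manner of Zalcman~\cite{Zalcman} and Brody~\cite{Brody}, produces an entire curve in $X$. In general one cannot say where this curve lies. It may fall into $X\setminus U$, or into a subvariety on which Picard-type theorems say nothing. This is why statements about discs are usually much harder than statements about entire curves.

For a postcritical complement the dynamics removes this difficulty. Given a proper subvariety $Z$, there is a single compact set $K\subset U\setminus Z$ that meets the backward orbit of every point of $U$. We maximize the weighted derivative over all lifts of a disc under all iterates of $f$, counting only the points where the lift lies in $K$. When one lift leaves $K$, a deeper lift is back in $K$, so the rescaled discs remain equicontinuous. Their limit is an entire curve through $K$. The inverse branches of $f$ thus take the part played by a cocompact group of isometries in a familiar variant of Brody's argument.

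We then consider the field $L$ of rational functions that are constant along these curves. It is $f$-invariant and algebraically closed in $\bC(X)$, and $L\ne\bC(X)$ because the curves can be made to start outside any $Z$. If the divisors $f^{-n}(P_f)$ do not stabilize, Borel's theorem gives $L\ne\bC$, and $L$ defines the fibration.

From \cite{SZ} we keep the tower of coverings, the case division according to whether $f^{-n}(P_f)$ stabilizes, the use of units, and the idea of moving discs along backward orbits. To put the two alternatives in their final form we quote the same algebraic results as they do, namely Theorems~\ref{thm:model} and~\ref{thm:toric} below. No result of \cite{SZ} is assumed. We do not need Yamanoi's theorem, which is the subject of the 174-page paper \cite{Yamanoi}. We also do without the structure theory of subvarieties of semi-abelian varieties, the area estimates and bubbling argument of \cite{SZ}, and the classification of invariant pencils \cite{DJ}.

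Section~\ref{sec:reduction} turns an invariant field into a fibration. Section~\ref{sec:discs} contains the rescaling argument. Section~\ref{sec:main} constructs $L$ and proves Theorems~\ref{main:PN}, \ref{main:smooth} and~\ref{main:normal}. Section~\ref{sec:P2} treats the plane.

\section{Postcritical finiteness and invariant fields}\label{sec:reduction}

Throughout, $X$ is a normal projective variety of dimension $N$, and $f$ is a divisorially PCF endomorphism with $f^*H\sim qH$, where $H$ is ample and $q\ge2$.

\subsection{The tower of coverings}

Put
\[
U:=X\setminus(P_f\cup\Sing X),\qquad U_n:=f^{-n}(U),\qquad D_n:=f^{-n}(P_f).
\]
The $D_n$ form an increasing sequence of reduced divisors, and $\Ram(f)\subset D_1$. The finite map $f:U_1\to U$ has normal source and smooth target, and it is unramified in codimension one. It is therefore \'etale, by purity of the branch locus. So $U_1$ is smooth and misses $P_f$, that is, $U_1\subset U$. It follows that $U_{n+1}\subset U_n$ and that each $f^n:U_n\to U$ is a finite unramified covering.

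\subsection{From invariant fields to fibrations}

\begin{thm}[Nakayama, Meng--Zhang]\label{thm:model}
Let $L\supset\bC$ be a subfield of $\bC(X)$, algebraically closed in $\bC(X)$, with $f^*L\subset L$. Then $L$ is the function field of a normal projective variety $Y$ on which $f^*|_L$ is induced by a polarized endomorphism $g$. The topological degrees satisfy $(\deg g)^N=(\deg f)^{\dim Y}$.
\end{thm}

Here $Y$ is the base of the Chow reduction \cite[Prop.~4.14]{Nakayama}. The map $g$ is a morphism by \cite[Th.~4.19]{Nakayama}, in the form given in \cite[Th.~7.2]{MZ22}, and the remaining assertions are \cite[Th.~1.3]{MZ18}. These results do not involve postcritical finiteness.

\begin{prop}\label{prop:fibered}
If a field $L$ as in Theorem~\ref{thm:model} differs from $\bC$ and from $\bC(X)$, then $f$ is fibered.
\end{prop}

\begin{proof}
Let $\pi:X\dashrightarrow Y$ be the map given by $L\subset\bC(X)$. We have $0<\dim Y<N$. Since the word ``fibered'' includes rational connectedness of $Y$, we use it, here and below, only for rationally connected $X$; then $Y$ inherits this property from $X$. It remains to show that $g$ is divisorially PCF.

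Choose a dense Zariski open set $V\subset U$ on which $\pi$ is a smooth morphism. For $n\ge1$ consider the fiber product
\[
W:=\{(x,y)\in V\times Y\mid \pi(x)=g^n(y)\}.
\]
The projection $W\to Y$ is smooth, and its generic fiber is irreducible because $L$ is algebraically closed in $\bC(X)$. Hence $W$ is normal and irreducible. It is finite over $V$, and $f^n$ factors through it by the dominant map $(f^n,\pi):X\dashrightarrow W$. As $f^n$ is unramified over $V$ and ramification indices multiply, $W\to V$ is unramified along every prime divisor.

Let $E\subset Y$ be a prime divisor such that $g^n(E)$ meets the open set $\pi(V)$, and let $E'$ be a component of its preimage in $W$. The smooth maps $W\to Y$ and $V\to Y$ pull prime divisors back to reduced divisors. So the ramification index of $g^n$ along $E$ equals that of $W\to V$ along $E'$, which is $1$. In particular $E\not\subset\Ram(g)$. Thus all the divisors $g^n(\Ram(g))$ lie in the proper closed set $Y\setminus\pi(V)$, which contains only finitely many prime divisors.
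\end{proof}

\section{Lifted discs and hyperbolicity}\label{sec:discs}

This section does not use rational connectedness.

\subsection{Inverse branches}

Embed $X$ in $\bP^\ell$ by a large multiple of $H$. Distances and derivatives in $X$ are measured in the Fubini--Study metric. The map $f$ is given by forms of degree $q$ without common zero on $X$. In particular it extends holomorphically near $X$, so there is $\Lambda\ge1$ with $\|df\|\le\Lambda$. The forms define a self-map $\hat f$ of the punctured cone $\hat X\subset\bC^{\ell+1}\setminus\{0\}$ over $X$. Choose $A\ge1$ with $A^{-1}|\hat x|^q\le|\hat f(\hat x)|\le A|\hat x|^q$ on $\hat X$. By iteration,
\begin{equation}\label{eq:cone}
A^{-1}|\hat x|\le|\hat f^n(\hat x)|^{1/q^n}\le A|\hat x|\qquad(\hat x\in\hat X,\ n\ge0).
\end{equation}

Let $\varphi:B\to U$ be a holomorphic map from a disc or a ball. A \emph{lift} of $\varphi$ of \emph{depth} $n\ge0$ is a holomorphic map $\psi:B\to U_n$ with $f^n\circ\psi=\varphi$. Since $B$ is simply connected, for each $z\in B$ and $y\in f^{-n}(\varphi(z))$ there is a unique such lift with $\psi(z)=y$. In particular, a lift over a smaller disc extends to $B$. A lift of a lift is a lift.

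The first lemma is due to Ueda~\cite[Th.~2.1]{Ueda} for $X=\bP^N$. It is also a basic tool in \cite{SZ2,Le}.

\begin{lem}\label{lem:Ueda}
The lifts of $\varphi$, of all depths, have locally uniformly bounded derivatives.
\end{lem}

\begin{proof}
Represent $\varphi$ and a lift $\psi$ of depth $n$ by holomorphic maps $\Phi,\Psi:B\to\hat X$. Then $\hat f^n\circ\Psi=\lambda\Phi$ with $\lambda$ holomorphic and zero-free. After dividing $\Psi$ by a $q^n$-th root of $\lambda$ we have $\hat f^n\circ\Psi=\Phi$. By \eqref{eq:cone}, $|\Psi|$ and $1/|\Psi|$ are locally bounded independently of $n$ and $\psi$. Now apply Cauchy's estimates.
\end{proof}

The second lemma is a uniform version of the Zariski density of backward orbits used in \cite{SZ}. On $\bP^N$ it also follows from the equidistribution of preimages \cite{BD,DS}, but a direct proof is short.

\begin{lem}\label{lem:return}
For every proper Zariski closed set $Z\subset X$ there is an open set $O\subset X$, with $\overline O\cap Z=\varnothing$, such that $U\subset\bigcup_{n\ge0}f^n(O)$.
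\end{lem}

\begin{proof}
Take a form $Q$ of degree $e\ge1$ that vanishes on $Z$ but not on $X$. Define $\theta(y):=|Q(\hat y)|^{1/e}/|\hat y|$, where $\hat y\in\hat X$ represents $y$, and scale $Q$ so that $\max_X\theta=1$. We claim that $O:=\{\theta>c\}$ works for $c:=1/(3A^2)$.

For $x\in U$ put $\theta_n(x):=\max\{\theta(y)\mid f^n(y)=x\}$ and
\[
v_n(x):=\frac{q^n}{e}\max\bigl\{\log|Q(\hat y)|\ \big|\ \hat f^n(\hat y)=\hat x\bigr\}-\log|\hat x|,
\]
which does not depend on the representative $\hat x$. By \eqref{eq:cone},
\begin{equation}\label{eq:compare}
A^{-1}\theta_n\le\exp(q^{-n}v_n)\le A\theta_n .
\end{equation}
Also $\sup_U\theta_n=1$, since $U_n$ is dense in $X$.

Let $\Phi$ and the $\Psi$ be as in the previous proof, for $\varphi$ the inclusion of a coordinate ball in $U$. On this ball $v_n+\log|\Phi|$ is the maximum of the finitely many functions $(q^n/e)\log|Q\circ\Psi|$, so it is plurisubharmonic. Fix a resolution of $X$ that is an isomorphism over $U$, and a K\"ahler form $\omega$ on it that dominates the pullback of the Fubini--Study form. Being bounded above, each $v_n$ extends to an $\omega$-plurisubharmonic function on the resolution. Such functions, normalized to have supremum $0$, form a bounded set in $L^1$ (a standard consequence of the submean inequality; see \cite{GZ}). So for each ball $B\subset U$ there is $C_B$ with $\sup_Bv_n\ge\sup_Uv_n-C_B$ for all $n$. By \eqref{eq:compare},
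\[
\sup_B\theta_n\ge A^{-2}\exp(-q^{-n}C_B)>2c\qquad\text{for large }n.
\]

Given $x\in U$, use Lemma~\ref{lem:Ueda} to choose $B\ni x$ so small that $\theta\circ\psi$ oscillates by less than $c$ on $B$ for every inverse branch $\psi$ of every iterate of $f$. Then $\theta_n(x)>c$ for large $n$, which means that $x\in f^n(O)$.
\end{proof}

\subsection{Tame discs}\label{subsec:tame}

Fix a proper Zariski closed set $Z\supset X\setminus U$ and take $O$ from Lemma~\ref{lem:return}. Choose $\varepsilon>0$ so small that the compact set
\[
K:=\{y\in X\mid\dist(y,O)\le\varepsilon\}
\]
misses $Z$. Thus $K\subset U$. Write $\bD_R$ for the disc $\{|z|<R\}$.

\begin{defi}
A holomorphic map $\varphi:\bD_R\to U$ is \emph{tame} if $|\psi'(z)|\le1$ for every lift $\psi$ of $\varphi$ and every $z$ with $\psi(z)\in K$.
\end{defi}

The key observation is that this condition controls $\varphi$ everywhere, even where it comes close to $X\setminus U$.

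\begin{lem}\label{lem:tame}
For every compact set $\Sigma\subset U$ there is $M\ge1$, independent of $R$, such that every tame $\varphi:\bD_R\to U$ with $\varphi(0)\in\Sigma$ satisfies $|\varphi'(z)|\le M^{1+|z|}$ on $\bD_R$.
\end{lem}

\begin{proof}
The sets $f^n(O)\cap U$ are open and cover $U$, so there is $k$ with $\Sigma\cup K\subset\bigcup_{n\le k}f^n(O)$. Let $n(z)$ be the least $n$ with $\varphi(z)\in f^n(O)$. Then $n(0)\le k$.

Given $z$, take a lift $\psi$ of depth $n(z)$ with $\psi(z)\in O$. Tameness gives $|\psi'(z)|\le1$, and hence $|\varphi'(z)|\le\Lambda^{n(z)}$. Now let $w\in\bD_R$ with $|w-z|\le\varepsilon$. Along the segment from $z$ to $w$, the map $\psi$ starts in $O$ and moves with speed at most $1$ for as long as it is in $K$. It therefore cannot leave $K$. So $\psi(w)\in K$, and $n(w)\le n(z)+k$.

Cutting the segment $[0,z]$ into pieces of length at most $\varepsilon$, we get $n(z)\le k(2+|z|/\varepsilon)$. The lemma follows.
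\end{proof}

\subsection{Rescaling}

Consider the following Schottky-type property of $U$.
\begin{itemize}
\item[(S)] For each compact $\Sigma\subset U$ and each $r<1$, the holomorphic maps $\varphi:\bD\to U$ with $\varphi(0)\in\Sigma$ have uniformly bounded derivatives on $\bD_r$.
\end{itemize}

\begin{lem}\label{lem:S}
If \textup{(S)} holds, then $U$ is Kobayashi hyperbolic. If in addition $X$ is smooth, then $U$ is taut.
\end{lem}

\begin{proof}
The bound on $|\varphi'(0)|$ says that the Kobayashi--Royden metric of $U$ is locally bounded below by a Hermitian metric. This gives hyperbolicity.

Let $X$ be smooth, and let $\varphi_\nu:\bD\to U$ be a sequence that does not diverge compactly. Pass to a subsequence and precompose with automorphisms of $\bD$ that converge to an automorphism. We may then assume that the points $\varphi_\nu(0)$ lie in a compact subset of $U$. By (S) and Ascoli's theorem, a subsequence converges to some $\varphi:\bD\to X$ with $\varphi(0)\in U$. The divisor $P_f=X\setminus U$ is locally defined by one equation, so Hurwitz's theorem gives $\varphi(\bD)\subset U$.
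\end{proof}

Let $\cE_m$ be the set of entire curves $\gamma:\bC\to X$ with $\gamma(0)\in U_m$ that are locally uniform limits of holomorphic maps $\gamma_\nu:\bD_{R_\nu}\to U_m$ with $R_\nu\to\infty$. When $X$ is smooth, these are exactly the entire curves in $U_m$, again by Hurwitz's theorem.

\begin{thm}\label{thm:rescaling}
Suppose that \textup{(S)} fails. Then for every $m\ge0$ and every proper Zariski closed set $Z\subset X$ there is $\gamma\in\cE_m$ with $\gamma(0)\notin Z$.
\end{thm}

\begin{proof}
Enlarge $Z$ to contain $X\setminus U_m$, and take $K$ as in \S\ref{subsec:tame}. There are $r<1$ and maps $\varphi_\nu:\bD\to U$, with centers in a compact subset of $U$, such that $\sup_{\bD_r}|\varphi_\nu'|\to\infty$. Both properties persist when $\varphi_\nu$ is replaced by a lift of depth $m$, because $f^m$ is proper and $\|df\|\le\Lambda$. So we may assume that $\varphi_\nu$, and hence each of its lifts, takes values in $U_m$.

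Fix $r<r'<1$ and set
\[
R_\nu:=\sup\bigl\{(r'-|z|)\,|\psi'(z)|\ \big|\ \psi\text{ is a lift of }\varphi_\nu,\ |z|<r',\ \psi(z)\in K\bigr\}.
\]
This is finite by Lemma~\ref{lem:Ueda}. Suppose that $R_\nu<R$ along a subsequence, and let $\delta:=(r'-r)/R$. Then the maps $\zeta\mapsto\varphi_\nu(\delta\zeta)$ are tame on $\bD_{r/\delta}$, so Lemma~\ref{lem:tame} bounds $|\varphi_\nu'|$ uniformly on $\bD_r$. This is a contradiction. Hence $R_\nu\to\infty$.

Choose a lift $\psi_\nu$ and a point $z_\nu$ with $\psi_\nu(z_\nu)\in K$ and $(r'-|z_\nu|)|\psi_\nu'(z_\nu)|\ge R_\nu/2$. Define
\[
\delta_\nu:=\frac{r'-|z_\nu|}{2R_\nu},\qquad
\gamma_\nu(\zeta):=\psi_\nu(z_\nu+\delta_\nu\zeta)\quad(|\zeta|<R_\nu).
\]
Then $\gamma_\nu(0)\in K$ and $|\gamma_\nu'(0)|\ge1/4$. At the points $z=z_\nu+\delta_\nu\zeta$ we have $r'-|z|\ge(r'-|z_\nu|)/2=\delta_\nu R_\nu$. So every lift $\psi$ of $\varphi_\nu$ with $\psi(z)\in K$ satisfies $\delta_\nu|\psi'(z)|\le1$. Each lift of $\gamma_\nu$ is the reparametrization of a lift of $\varphi_\nu$, and therefore $\gamma_\nu$ is tame.

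By Lemma~\ref{lem:tame} with $\Sigma=K$ and Ascoli's theorem, a subsequence of $(\gamma_\nu)$ converges to some $\gamma:\bC\to X$. It satisfies $\gamma(0)\in K$ and $\gamma'(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:Brody}]
If $U$ contains no entire curve, then $\cE_0$ is empty. So (S) holds by Theorem~\ref{thm:rescaling}, and $U$ is taut by Lemma~\ref{lem:S}. The other implications hold for all complex manifolds.
\end{proof}

\section{Proof of the main results}\label{sec:main}

From now on $X$ is rationally connected.

\subsection{The field of first integrals}

Call $h\in\bC(X)$ a \emph{first integral} if there are $m\ge0$ and a proper Zariski closed set $Z$, outside which $h$ is regular, such that $h\circ\gamma$ is constant near $0$ for every $\gamma\in\cE_m$ with $\gamma(0)\notin Z$. Let $L$ be the set of first integrals. Since $\cE_{m+1}\subset\cE_m$, we may always enlarge $m$ and $Z$. In particular one pair $(m,Z)$ serves for any finite subset of $L$.

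\begin{lem}\label{lem:field}
The set $L$ is a field containing $\bC$, it is algebraically closed in $\bC(X)$, and $f^*L\subset L$. If \textup{(S)} fails, then $L\ne\bC(X)$.
\end{lem}

\begin{proof}
Clearly $L$ is a field containing $\bC$. Let $h\in\bC(X)$ be a root of a monic polynomial over $L$, and choose $(m,Z)$ for the coefficients with $h$ regular outside $Z$. For the corresponding curves, $h\circ\gamma$ takes finitely many values near $0$, so it is constant there. Thus $h\in L$.

If $\gamma\in\cE_{m+1}$, then $f\circ\gamma\in\cE_m$, as $f$ is finite. So if $(m,Z)$ serves for $h$, then $(m+1,f^{-1}(Z))$ serves for $f^*h$.

Finally, suppose that $L=\bC(X)$. Then one pair $(m,Z)$ serves for all the coordinates of an affine chart of $X$, and no $\gamma\in\cE_m$ can start outside $Z$. By Theorem~\ref{thm:rescaling}, (S) holds.
\end{proof}

To find a nonconstant first integral we use the following classical result; see \cite[Ch.~VII]{Lang} for a textbook proof. The device of applying it to the monomials of an algebraic relation is standard, and appears for example in Green~\cite{Green}.

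\begin{thm}[Borel~\cite{Borel}]\label{thm:Borel}
Let $g_1,\dots,g_s$ be zero-free entire functions with $g_1+\dots+g_s=0$. If no nonempty proper subsum vanishes identically, then all the ratios $g_i/g_j$ are constant.
\end{thm}

\begin{lem}\label{lem:unit}
If the sequence $(D_n)$ does not stabilize, then $L$ contains a nonconstant element of $\cO(U_m)^*$ for some $m$.
\end{lem}

\begin{proof}
A resolution $\widetilde X$ of $X$ is rationally connected, so $H^1(\widetilde X,\cO_{\widetilde X})=0$ by \cite[Cor.~4.18]{Debarre}. Hence $\Pic(\widetilde X)$ and its quotient $\Cl(X)$ are finitely generated. Choose $m$ so that $D_m$ has more than $N+\operatorname{rank}\Cl(X)$ components. Then there are $N+1$ rational functions whose divisors are linearly independent and supported on $D_m$. The monomials in these functions are pairwise nonproportional units on $U_m$. They are linearly dependent over $\bC$, since $\dim X=N$. A relation with the fewest terms has the form
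\[
w_1+\dots+w_s=0,\qquad s\ge2,
\]
where the $w_i\in\cO(U_m)^*$ are pairwise nonproportional and no nonempty proper subsum is zero. Let $Z$ be the union of $X\setminus U_m$ and the zero sets of these subsums.

Let $\gamma=\lim\gamma_\nu\in\cE_m$ with $\gamma(0)\notin Z$. Then each $w_i\circ\gamma$ is a zero-free entire function. This is clear if $\gamma(\bC)\subset U_m$, as is the case for smooth $X$. In general $\gamma^{-1}(X\setminus U_m)$ is discrete. The holomorphic functions $w_i^{\pm1}\circ\gamma_\nu$ converge uniformly on the circles that avoid this set, hence locally uniformly on $\bC$ by the maximum principle. Their limits extend $w_i^{\pm1}\circ\gamma$.

The functions $w_i\circ\gamma$ have sum zero, and no nonempty proper subsum vanishes at $0$. By Theorem~\ref{thm:Borel}, $(w_1/w_2)\circ\gamma$ is constant. So $w_1/w_2\in L$.
\end{proof}

\subsection{The two alternatives}

\begin{prop}\label{prop:alternative}
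Suppose that \textup{(S)} fails. Then $f$ is fibered, or $(D_n)$ stabilizes to a reduced divisor $D_\infty\supset\Ram(f)$ with $f^{-1}(D_\infty)=D_\infty$.
\end{prop}

\begin{proof}
If $(D_n)$ stabilizes, its limit has the stated properties, because $D_{n+1}=f^{-1}(D_n)$ and $\Ram(f)\subset D_1$. Otherwise $\bC\subsetneq L\subsetneq\bC(X)$ by Lemmas~\ref{lem:field} and~\ref{lem:unit}, and Proposition~\ref{prop:fibered} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:normal}]
Combine Lemma~\ref{lem:S} and Proposition~\ref{prop:alternative}.
\end{proof}

For smooth $X$, the second alternative is identified by the following result.

\begin{thm}[{Meng--Zhong~\cite[Th.~1.5]{MengZhong}}]\label{thm:toric}
Let $D$ be a reduced divisor on a rationally connected projective manifold. If some polarized endomorphism restricts to an \'etale self-map of the complement of $D$, then the manifold is toric with boundary $D$.
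\end{thm}

\begin{proof}[Proof of Theorem~\ref{main:smooth}]
Lemma~\ref{lem:S} and Proposition~\ref{prop:alternative} provide $D_\infty$. The map $f$ restricts to a finite \'etale self-map of $T:=X\setminus D_\infty$, so $X$ is toric with open torus $T$ by Theorem~\ref{thm:toric}. Any morphism $T\to T$ is a homomorphism followed by a translation. Here the homomorphism is finite, so it is an isogeny.
\end{proof}

\subsection{Projective spaces}

\begin{proof}[Proof of Theorem~\ref{main:PN}]
Suppose that $f$ is not fibered, and apply Theorem~\ref{main:smooth}. The torus acts faithfully on $\bP^N$, so it is a maximal torus of $\PGL_{N+1}(\bC)$. In suitable coordinates, $D_\infty$ is therefore the union of the $N+1$ coordinate hyperplanes. Their preimages under $f$ are $N+1$ nonempty unions of these same hyperplanes. No two preimages share a component, since $f$ is finite. So each preimage is a single coordinate hyperplane, and $f$ has the form given in Example~\ref{ex:monomial}.
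\end{proof}

\section{PCF endomorphisms of the plane}\label{sec:P2}

In dimension two the entire curves determine the general fiber of the fibration.

\begin{proof}[Proof of Theorem~\ref{main:P2}]
Property (S) fails. Moreover $(D_n)$ does not stabilize, since otherwise $f$ would be monomial by the last two proofs. So $L$ defines a pencil $\pi:\bP^2\dashrightarrow\bP^1$ with irreducible general fiber. By Theorem~\ref{thm:model} and Proposition~\ref{prop:fibered}, the base map $g$ is PCF of degree $d$. The unit of Lemma~\ref{lem:unit} is the composite of $\pi$ with a finite map, so $\pi$ is a morphism on $U_m$. As $\pi\in L$, we may enlarge $m$ so that $\pi$ is constant on every entire curve in $U_m$ that starts outside a fixed algebraic curve.

\smallskip
\emph{The fibers.}
For $n\ge m$ and general $y$, the fiber $C_{n,y}:=U_n\cap\pi^{-1}(y)$ is a smooth irreducible affine curve whose topological type does not depend on $y$. By Theorem~\ref{thm:rescaling}, infinitely many of these fibers contain an entire curve. So the general one is $\bC$ or $\bC^*$. Since $f$ has topological degree $d^2$ and $g$ has degree $d$, the map $f$ restricts to a connected unramified covering $C_{n+1,y}\to C_{n,g(y)}$ of degree $d\ge2$. This excludes $\bC$. Hence $C_{m+1,y}=C_{m,y}\simeq\bC^*$ for general $y$, and $f$ sends the two punctures of this curve bijectively to those of $C_{m,g(y)}$.

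\smallskip
\emph{The base.}
Resolve the base points of $\pi$ by blow-ups $X'\to\bP^2$. The punctures sweep out one or two irreducible curves in $X'$, which $f$ permutes. Because $\bP^2$ has no nonconstant morphism to $\bP^1$, some exceptional curve $\Gamma\simeq\bP^1$ dominates the base, and it is one of these curves. Put $b:=\pi|_\Gamma$. Then $f^2$ induces a map $h:\Gamma\to\Gamma$ with $b\circ h=g^2\circ b$, and each $h^n$ is injective on the general fiber of $b$. So $(b,h^n)$ identifies $\Gamma$ with the normalization of a component of
\[
\{(y,t)\in\bP^1\times\Gamma\mid g^{2n}(y)=b(t)\},
\]
and $h^n$ with the second projection. The critical values of every $h^n$ thus lie in the finite set $b^{-1}(P_g)$. Therefore $h$ is PCF.

\smallskip
\emph{The coordinates.}
Let $S:=\Gamma\times_{\bP^1}X'$, let $\tau:S\to\bP^2$ be the natural map, and let $G:=(h,f^2):S\dashrightarrow S$. The generic fiber of $S\to\Gamma$ is a genus zero curve over $\bC(\Gamma)=\bC(t)$ with two marked punctures. One of them is the rational point $(t,t)$, so the other is rational too. A function $u$ with a simple zero at the first and a simple pole at the second, and no other zeros or poles, gives $\bC(S)=\bC(t,u)$. The map $G$ preserves the first puncture and restricts to coverings $\bC^*\to\bC^*$ of degree $d^2$ on general fibers. Hence $G(t,u)=(h(t),a(t)u^{d^2})$ with $a\in\bC(t)^*$.
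\end{proof}

\end{document}
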